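# A short solution of the Wiener disorder problem with observable shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wiener process acquires a drift at one of the arrival times of an observed Poisson process, and the change is to be detected with minimal Bayes risk. Sezer (2010) proved that a threshold rule for the posterior probability is optimal, and obtained the threshold and the minimal risk from a sequence of free-boundary problems. We give a short, self-contained proof of his theorem. In the scale of posterior odds, his dynamic programming operator consists of an average, a truncation at one, and a second average. Convergence of the iterates, existence of the threshold and smooth fit can be read off this formula, and optimality follows from Itô's rule. We also recover the solution of the problem with a bound on the false alarm probability.

*AMS subject classifications.* Primary 62L10; secondary 62L15, 62C10, 60G40.

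*Key words.* Sequential change detection, optimal stopping, Wiener–Hopf factorization.

## 1. Introduction

An observer follows a Poisson process $N$, which counts shocks, and a signal $X$, which is a standard Wiener process until a hidden time $\Theta$ and has drift $\mu\ne0$ afterwards. With probability $\pi$ the drift is present from the start. Otherwise each shock triggers it with probability $p$, and $\Theta$ is the time of the first shock that does so. The observer chooses an alarm time $\tau$ so as to minimize the Bayes risk

$$R(\tau,\pi):=\mathbb P\{\tau<\Theta\}+c\,\mathbb E(\tau-\Theta)^+, \tag{1.1}$$

where $c>0$ is the cost of a unit of delay. In the variational formulation, the expected delay is minimized subject to $\mathbb P\{\tau<\Theta\}\le\alpha$.

When only $X$ is observed, both problems are classical; see Shiryaev [11], Chapter 4. Observable shocks were introduced by Moustakides [9] in a non-Bayesian setting, and the Bayesian problems were solved by Sezer [10]. His main theorem (Proposition 4.1 of [10], with the results leading up to it) states that it is optimal to stop when the posterior probability of a change first reaches a level $\pi_\infty$. It identifies the minimal risk as the limit of the iterates of an operator $J$, with a geometric error bound, and $\pi_\infty$ as the unique root of an integral equation.

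The proof in [10], the only complete one that we know, adapts the method of Dayanik, Poor and Sezer [6]. It derives the filtering equation and the Markov property of the posterior, and classifies the boundaries of its diffusive part. It then computes two-sided exit functionals, passes to one-sided limits, locates a smooth-fit point, and verifies the resulting candidates by localization. General theory offers only partial shortcuts. Concavity of the minimal risk and the existence theorems of [11] give the threshold form of the rule, but do not by themselves give the threshold equation, smooth fit or the error bound. The verification theorem of [5] for processes with upward jumps requires a Green kernel and a threshold satisfying its hypotheses.

Our proof needs none of these steps. It rests on the observation that, in the scale of posterior odds, $J$ becomes

$$\Gamma w=K^+\big(1\wedge K^-f_w\big), \tag{1.2}$$

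where $K^\pm$ are averages of dilations and $f_w$ is affine in $w$. This map is visibly a contraction. The threshold is the point where the increasing function $K^-f_w$ crosses one. Smooth fit holds because $K^+$ turns continuous functions into continuously differentiable ones.

The ingredients have a history. The iteration over jump times is that of [6, 10], and [6] also uses the odds process under a reference measure and a contraction estimate. The operators $K^\pm$ are the Wiener–Hopf factors of a geometric Brownian motion. Solving a stopping problem by inserting a truncation between them is the method of Boyarchenko and Levendorskiĭ [1, 2], who also use it inside an iteration in [3]. Closely related formulas appear in [4, 7, 12]. Our contribution is to apply this device to the present model, where it replaces the whole free-boundary analysis. No result of these papers is assumed.

Section 2 rewrites the risk under a reference measure. Section 3 studies the operator (1.2), and Section 4 proves the main theorem. Section 5 treats the variational formulation. The appendices contain Bayes' formula and the change of variables that identifies $\Gamma$ with $J$.

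## 2. Problem description

Fix $\lambda>0$, $\mu\neq0$, $p\in(0,1]$ and $\pi\in[0,1)$. Let $W$, $N$ and $\zeta$ be independent. Here $W$ is a standard Wiener process, $N$ is a Poisson process with rate $\lambda$ and arrival times $T_1<T_2<\cdots$, and $\mathbb P\{\zeta=n\}=\rho_n$ with

$$\rho_0:=\pi,\qquad \rho_n:=(1-\pi)(1-p)^{n-1}p\quad(n\ge1).$$

Put $T_0:=0$, $\Theta:=T_\zeta$ and $X_t:=W_t+\mu(t-\Theta)^+$. Stopping times take values in $[0,\infty]$ and refer to the filtration $(\mathcal F_t)$ generated by $(X,N)$. The minimal Bayes risk is

$$V(\pi):=\inf_\tau R(\tau,\pi).$$

For $\pi=1$ immediate stopping costs nothing, so $V(1)=0$.

We work on the canonical space of $(X,N,\zeta)$. Let $\mathbb P_0$ be the measure under which these three are independent, $X$ is a standard Wiener process, and $N$ and $\zeta$ keep their laws. Define

$$L_t:=e^{\mu X_t-\mu^2t/2},\qquad A_t:=(1-\pi)(1-p)^{N_t},\qquad D_t:=\sum_{n=0}^{N_t}\rho_n\frac{L_t}{L_{T_n}},\qquad \Phi_t:=\frac{D_t}{A_t},$$

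with $A_\infty:=0$. If $p=1$, then $A_t=0$ and $\Phi_t=\infty$ for $t\ge T_1$. The following form of Bayes' rule is proved in Appendix A.

**Lemma 2.1.** *The posterior probability $\Pi_t:=\mathbb P\{\Theta\le t\mid\mathcal F_t\}$ equals $D_t/(A_t+D_t)$, so $\Phi$ is the posterior odds. For every stopping time $\tau$,*

$$\mathbb P\{\tau<\Theta\}=\mathbb E_0A_\tau,\qquad \mathbb E(\tau-\Theta)^+=\mathbb E_0\int_0^\tau D_t\,dt. \tag{2.1}$$

Between arrivals, $A$ is constant and $\Phi$ is a constant multiple of $L$, so that $d\Phi_t=\mu\Phi_t\,dX_t$. At an arrival, $(A,D)$ jumps to $((1-p)A,\,D+pA)$. Hence $\Phi$ jumps upward to $s(\Phi)$, where

$$s(x):=\frac{x+p}{1-p}.$$

The paths of $\Phi$ are therefore right-continuous and upper semicontinuous. It follows that, for $0<b<\infty$,

$$\tau_b:=\inf\{t\ge0:\Phi_t\ge b\}=\inf\{t\ge0:\Pi_t\ge b/(1+b)\}$$

is a stopping time, and that $\Phi_{\tau_b}\ge b$ when $\tau_b<\infty$. Since $\mathbb E_0A_t=(1-\pi)e^{-\lambda pt}$ and $0\le A\le1$, we also have

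$$\mathbb E_0\int_0^\infty A_t^2\,dt\le\mathbb E_0\int_0^\infty A_t\,dt=\frac{1-\pi}{\lambda p}. \tag{2.2}$$

## 3. The dynamic programming operator in closed form

Let $m>1$ be the root of $m(m-1)=2\lambda/\mu^2$, and put $\beta:=(m-1)c/(m\lambda)$. For a continuous function $k$ on $[0,\infty)$, bounded in the case of $K^+$, define

$$
\begin{aligned}
K^+k(x)&:=\int_0^1k\big(xz^{-1/m}\big)\,dz=m\,x^{m}\int_x^\infty k(y)\,y^{-m-1}\,dy,\\
K^-k(x)&:=\int_0^1k\big(xz^{1/(m-1)}\big)\,dz=(m-1)\,x^{1-m}\int_0^x k(y)\,y^{m-2}\,dy.
\end{aligned}\tag{3.1}
$$

The expressions on the right are for $x>0$. Differentiating them gives

$$x\,(K^+k)'=m\,(K^+k-k),\qquad x\,(K^-k)'=(m-1)(k-K^-k). \tag{3.2}$$

Let $\mathcal W$ be the set of continuous concave functions $w:[0,\infty)\to[0,1]$. Such functions are nondecreasing, and $\mathcal W$ is complete in the supremum norm $\|\cdot\|$. We set $w(\infty):=1$; this value is needed only for $p=1$, where it is multiplied by zero. For $w\in\mathcal W$, define

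$$f_w(x):=\frac c\lambda\,x+(1-p)\,w(s(x)),\qquad q_w:=K^-f_w,\qquad \Gamma w:=K^+(1\wedge q_w). \tag{3.3}$$

**Lemma 3.1.** *Let $w,\tilde w\in\mathcal W$.*

(a) *$\Gamma$ is an order-preserving map of $\mathcal W$ into itself, and $\|\Gamma w-\Gamma\tilde w\|\le(1-p)\|w-\tilde w\|$.*

(b) *The function $q_w$ is strictly increasing and equals $1$ at exactly one point $b[w]$. This point is nonincreasing in $w$, and*

$$p/\beta\le b[w]\le1/\beta,\qquad \beta\,\big|b[w]-b[\tilde w]\big|\le(1-p)\|w-\tilde w\|.$$

*Proof.* The function $f_w$ is nonnegative, continuous and concave. It is nondecreasing in $w$, and $\|f_w-f_{\tilde w}\|\le(1-p)\|w-\tilde w\|$. The operations $K^-$, $1\wedge\cdot$ and $K^+$ preserve continuity, concavity and order, and do not increase uniform distances. This proves (a).

For (b), write $q_w(x)=\beta x+(1-p)K^-(w\circ s)(x)$. The last term is continuous, nondecreasing in both $x$ and $w$, and lies in $[0,1-p]$. This gives every claim but the final one. For that, suppose $b[w]\le b[\tilde w]$. Then

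$$\beta\big(b[\tilde w]-b[w]\big)\le q_w(b[\tilde w])-1=(q_w-q_{\tilde w})(b[\tilde w])\le(1-p)\|w-\tilde w\|.\qquad\square$$

**Lemma 3.2.** *Let $w\in\mathcal W$, $u:=\Gamma w$ and $b:=b[w]$. Then $u<1$ on $[0,b)$, while $u=1<f_w$ on $[b,\infty)$. On $(0,\infty)$, the function $u$ has a locally Lipschitz derivative with $|xu'(x)|\le m$, and it is $C^2$ away from $b$. For $x\ne b$,*

$$\tfrac12\mu^2x^2u''(x)+\lambda\big(f_w(x)-u(x)\big)=\lambda\big(f_w(x)-1\big)1_{\{x\ge b\}}. \tag{3.4}$$

*At $x=0$, the terms $xu'$ and $x^2u''$ are read as zero.*

*Proof.* The function $k:=1\wedge q_w$ is less than $1$ on $[0,b)$ and equal to $1$ on $[b,\infty)$. The same then holds for $u=K^+k$. For $x\ge b$ we have $f_w(x)>q_w(x)\ge1$, because $q_w(x)$ averages the strictly increasing function $f_w$ over $(0,x)$.

By (3.2), $q_w$ is $C^1$ on $(0,\infty)$ and $xu'=m(u-k)$. This gives the regularity of $u$ and the bound on $xu'$. On $(0,b)$ we have $xk'=(m-1)(f_w-k)$, so differentiating $xu'=m(u-k)$ yields

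$$x^2u''=(m-1)\,xu'-m\,xk'=m(m-1)(u-f_w).$$

This is (3.4) on $(0,b)$. On $(b,\infty)$ the equation holds because $u=1$. At $0$ it holds because $K^\pm$ do not change values at $0$, so that $u(0)=f_w(0)$. $\square$

### 3.1. The operator in the probability scale

To state the theorem as in [10], we recall its notation. Let

$$h(y):=1-y,\quad \mathbb S(y):=y+p(1-y),\quad \sigma(y):=\mu y(1-y),\quad \psi(y):=y^m(1-y)^{1-m}.$$

Let $Y$ solve $dY_t=\sigma(Y_t)\,dW_t$ with $Y_0=\pi$. Let $\mathcal V$ be the set of continuous concave functions $v$ on $[0,1]$ with $0\le v\le h$. For $v\in\mathcal V$, put

$$J[v](\pi):=\inf_\tau\mathbb E\Big[\int_0^\tau e^{-\lambda t}\big(cY_t+\lambda v(\mathbb S(Y_t))\big)\,dt+e^{-\lambda\tau}h(Y_\tau)\Big], \tag{3.5}$$

$$B[v](r):=\int_0^r\frac{2\psi(y)}{\sigma^2(y)}\big(\lambda h(y)-cy-\lambda v(\mathbb S(y))\big)\,dy, \tag{3.6}$$

where the infimum is over stopping times of $Y$. The two scales are related by

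$$\hat w(y):=(1-y)\,w\Big(\frac y{1-y}\Big),\qquad \hat w(1):=0.$$

The next lemma is proved in Appendix B. It serves only to translate our results into this notation.

**Lemma 3.3.** *The map $w\mapsto\hat w$ is a bijection from $\mathcal W$ onto $\mathcal V$, and $J[\hat w]=\widehat{\Gamma w}$. For $v=\hat w$, the point $r[v]:=b[w]/(1+b[w])$ is the only zero of $B[v]$ in $(0,1)$. The infimum in (3.5) is attained when $Y$ first enters $[r[v],1]$, and*

$$J[v](\pi)=h(\pi)-\psi(\pi)\int_\pi^1\frac{(B[v](r))^+}{\psi^2(r)}\,dr,\qquad0<\pi<1. \tag{3.7}$$

*The function $J[v]$ is $C^1$ on $(0,1)$ and $C^2$ away from $r[v]$. It satisfies*

$$
\begin{aligned}
J[v]<h,\quad&\tfrac12\sigma^2J[v]''-\lambda J[v]+cy+\lambda v\circ\mathbb S=0&&\text{on }(0,r[v]),\\
J[v]=h,\quad&\tfrac12\sigma^2J[v]''-\lambda J[v]+cy+\lambda v\circ\mathbb S>0&&\text{on }(r[v],1).
\end{aligned}\tag{3.8}
$$

## 4. The value function and an optimal alarm time

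By Lemma 3.1 and the contraction principle, $\Gamma$ has a unique fixed point $w_\infty\in\mathcal W$. Define

$$w_0:=1,\qquad w_{n+1}:=\Gamma w_n,\qquad b_{n+1}:=b[w_n],\qquad b_\infty:=b[w_\infty].$$

Since $w_1\le w_0$, the same lemma shows that $w_n$ decreases, that $b_n$ increases, and that

$$0\le w_n-w_\infty\le(1-p)^n,\qquad 0\le b_\infty-b_n\le(1-p)^n/\beta. \tag{4.1}$$

The excess risk of any alarm time can now be written down exactly.

**Lemma 4.1.** *For every stopping time $\tau$,*

$$R(\tau,\pi)=\hat w_\infty(\pi)+\mathbb E_0\big[A_\tau\big(1-w_\infty(\Phi_\tau)\big)\big]+\mathbb E_0\int_0^\tau(cD_t-\lambda pA_t)\,1_{\{\Phi_t\ge b_\infty\}}\,dt. \tag{4.2}$$

*The random variable in the first expectation is read as zero on $\{\tau=\infty\}$. Both it and the integrand in the second are nonnegative.*

*Proof.* Write $w=w_\infty$ and $b=b_\infty$. If $x\ge b$, then $w(s(x))=1$, and Lemma 3.2 gives $cx-\lambda p=\lambda(f_w(x)-1)>0$. Together with $w\le1$, this proves the nonnegativity. It also turns (3.4) into

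$$\tfrac12\mu^2x^2w''(x)+\lambda\big[(1-p)w(s(x))-w(x)\big]+cx=(cx-\lambda p)1_{\{x\ge b\}}. \tag{4.3}$$

Itô's rule holds in its usual form for functions with a locally absolutely continuous derivative ([8], Section 3.7). We apply it under $\mathbb P_0$ between arrivals, where $\Phi$ is a geometric Brownian motion and spends zero time at $b$. Adding the jumps and using (4.3) and $A\Phi=D$, we get

$$d\big[A_tw(\Phi_t)\big]+cD_t\,dt=(cD_t-\lambda pA_t)1_{\{\Phi_t\ge b\}}\,dt+dM_t, \tag{4.4}$$

where $M_0=0$ and

$$dM_t=\mu A_t\Phi_tw'(\Phi_t)\,dX_t+A_{t-}\big[(1-p)w(s(\Phi_{t-}))-w(\Phi_{t-})\big](dN_t-\lambda\,dt).$$

There are two degenerate cases. If $\pi=0$, then $\Phi=0$ before $T_1$, and there (4.4) follows from (4.3) at $x=0$. If $p=1$, then $A=0$ after $T_1$, the process $M$ is constant there, and both sides of (4.4) equal $cD_t\,dt$.

The two integrands of $M$ are bounded by $|\mu|mA_t$ and $A_{t-}$. By (2.2), $M$ is an $L^2$-bounded martingale, so $\mathbb E_0M_\tau=0$ for every $\tau\le\infty$.

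Integrate (4.4) over $(0,\tau]$, noting that $A_0w(\Phi_0)=\hat w(\pi)$ and that $A_t\to0$ as $t\to\infty$. Add $A_\tau(1-w(\Phi_\tau))$ to both sides and take expectations. By (2.1), the result is (4.2). $\square$

We can now prove the main theorem of [10]. The rate of convergence of the thresholds in (iii) is a small addition to it.

**Proposition 4.1.** *Let $v_0:=h$, $v_{n+1}:=J[v_n]$ and $\pi_{n+1}:=r[v_n]$.*

(i) *The functions $v_n$ decrease to the minimal Bayes risk $V$, and*

$$V(\pi)\le v_n(\pi)\le V(\pi)+(1-p)^n(1-\pi).$$

(ii) *$V$ is the unique fixed point of $J$ in $\mathcal V$, and $B[V]$ has exactly one zero $\pi_\infty$ in $(0,1)$. The function $V$ is continuous and concave on $[0,1]$, $C^1$ on $(0,1)$, and $C^2$ away from $\pi_\infty$. It satisfies (3.7) and (3.8) with $v=J[v]=V$ and $r[v]=\pi_\infty$.*

(iii) *The thresholds $\pi_n$ increase to $\pi_\infty$, with $\pi_\infty-\pi_n\le(1-p)^n/\beta$, and*

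$$\frac p{p+\beta}\le\pi_\infty\le\frac1{1+\beta}.$$

(iv) *The first entrance time of $\Pi$ into $[\pi_\infty,1]$ is $\mathbb P$-almost surely finite and minimizes the Bayes risk. The first entrance time into $[\pi_n,1]$ has risk at most $V(\pi)+(1-p)^n(1-\pi)$.*

*Proof.* By (4.2), $R(\tau,\pi)\ge\hat w_\infty(\pi)$ for every $\tau$. For $\tau=\tau_{b_\infty}$ both expectations in (4.2) vanish. Hence $V=\hat w_\infty$, and $\tau_{b_\infty}$ is optimal. Its risk is finite, so it is $\mathbb P$-almost surely finite.

By Lemma 3.3, $v_n=\hat w_n$, $\pi_n=b_n/(1+b_n)$ and $\pi_\infty=b_\infty/(1+b_\infty)$. Statements (i)–(iii) now follow from (4.1) and Lemmas 3.1 and 3.3.

Finally, take $\tau=\tau_{b_n}$ in (4.2). The integral vanishes because $b_n\le b_\infty$. On $\{\tau<\infty\}$ we have $w_n(\Phi_\tau)=1$, so $A_\tau(1-w_\infty(\Phi_\tau))\le(1-\pi)(1-p)^n$ by (4.1). $\square$

## 5. Variational formulation

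We now minimize $\mathbb E(\tau-\Theta)^+$ subject to $\mathbb P\{\tau<\Theta\}\le\alpha$, for a given $\alpha\in(0,1)$. Put $\alpha_0:=1-\pi$ if $\pi>0$, and $\alpha_0:=1-p$ if $\pi=0$. The rule $\tau=0$ in the first case, and $\tau=T_1$ in the second, has no delay and false alarm probability $\alpha_0$. So only $\alpha<\alpha_0$ needs attention. For it we use the Lagrangian argument of [11], as [10] does, with a direct proof of the continuity that the argument requires.

### 5.1. False alarm probabilities of threshold rules

**Lemma 5.1.** *The function $F(b):=\mathbb P\{\tau_b<\Theta\}$ is continuous on $(0,\infty)$, equals $\alpha_0$ for small $b$, and tends to $0$ as $b\to\infty$.*

*Proof.* Since $dA_t=-pA_{t-}\,dN_t$, equations (2.1) and (2.2) and optional sampling give

$$F(b)=1-\pi-\lambda p\,\mathbb E_0\int_0^{\tau_b}A_t\,dt. \tag{5.1}$$

Fix $b$. As $b'\uparrow b$, the times $\tau_{b'}$ increase to some $\tau'\le\tau_b$. If $\tau'<\infty$, upper semicontinuity gives $\Phi_{\tau'}\ge b$. Hence $\tau'=\tau_b$ in every case.

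Next, $\Phi/L$ is nondecreasing, so $\Phi_{\tau_b+t}\ge b\,L_{\tau_b+t}/L_{\tau_b}$ on $\{\tau_b<\infty\}$. Under $\mathbb P_0$, the logarithm of this ratio is a Brownian motion with drift started at zero, by the strong Markov property of $X$. It takes positive values at arbitrarily small times. Hence $\tau_{b'}\downarrow\tau_b$ almost surely as $b'\downarrow b$. Dominated convergence in (5.1) now proves continuity.

For small $b$ we have $\tau_b=0$ if $\pi>0$, and $\tau_b=T_1$ if $\pi=0$. Finally, $\Phi$ is locally bounded as long as $A>0$. So the integral in (5.1) increases to $\int_0^\infty A_t\,dt$ as $b\to\infty$, and $F(b)\to0$ by (2.2). $\square$

**Proposition 5.1.** *If $0<\alpha<\alpha_0$, there is a cost $c>0$ whose optimal rule in Proposition 4.1 has false alarm probability exactly $\alpha$. This rule solves the variational problem.*

*Proof.* For each prior, $V$ is finite and is an infimum of affine functions of $c$. It is therefore concave, and so continuous, in $c\in(0,\infty)$. Since $\hat w_\infty=V$, dominated convergence shows that $q_{w_\infty}(x)$ is continuous in $c$ for each $x$. It is also strictly increasing in $x$, so the point $b_\infty(c)$ at which it equals $1$ is continuous in $c$.

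By the bounds in Lemma 3.1(b), $b_\infty(c)$ takes every value in $(0,\infty)$. Lemma 5.1 then provides a $c$ with $F(b_\infty(c))=\alpha$. Let $\tau^*:=\tau_{b_\infty(c)}$. If $\mathbb P\{\tau<\Theta\}\le\alpha$, then

$$\alpha+c\,\mathbb E(\tau^*-\Theta)^+=R(\tau^*,\pi)\le R(\tau,\pi)\le\alpha+c\,\mathbb E(\tau-\Theta)^+.\qquad\square$$

## Appendix A: On the posterior odds process

*Proof of Lemma 2.1.* Given $(N,\zeta)$, the process $X$ is a Wiener process with a deterministic drift under $\mathbb P$. By the Cameron–Martin formula, $\mathbb P$ has density $L_t/L_{t\wedge\Theta}$ with respect to $\mathbb P_0$ on $\mathcal F_t\vee\sigma(\zeta)$.

We have $\{\Theta>t\}=\{\zeta>N_t\}$ and $\sum_{n>N_t}\rho_n=A_t$. Summing over the values of $\zeta$ therefore gives, for $G\in\mathcal F_t$,

$$\mathbb P(G\cap\{\Theta>t\})=\mathbb E_0[1_GA_t],\qquad\mathbb P(G\cap\{\Theta\le t\})=\mathbb E_0[1_GD_t]. \tag{A.1}$$

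The formula for $\Pi_t$ follows. Taking $G=\{\tau>t\}$ in the second identity and integrating over $t$ gives the formula for the delay.

If $\tau$ takes countably many values, take $G=\{\tau=t\}$ in the first identity and sum to get $\mathbb P\{\tau<\Theta\}=\mathbb E_0A_\tau$. A general $\tau$ is the decreasing limit of the stopping times $2^{-j}\lceil2^j\tau\rceil$. The identity passes to the limit because $t\mapsto1_{\{t<\Theta\}}$ and $A$ are bounded and right-continuous. $\square$

## Appendix B: Return to the probability scale

*Proof of Lemma 3.3.* The map $w\mapsto\hat w$ has inverse $w(x)=(1+x)\hat w(x/(1+x))$. Both maps preserve concavity, because $(a,d)\mapsto a\,k(d/a)$ is concave for $a>0$ whenever $k$ is concave. This gives the bijection.

Let $v=\hat w$, $u=\Gamma w$ and $x=y/(1-y)$. Direct calculation gives

$$
\begin{aligned}
cy+\lambda v(\mathbb S(y))&=\lambda(1-y)f_w(x),\\
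\sigma(y)\,\hat u'(y)&=\mu(1-y)\big(xu'(x)-yu(x)\big),\\
\sigma^2(y)\,\hat u''(y)&=\mu^2(1-y)\,x^2u''(x).
\end{aligned}
$$

By Lemma 3.2, $\sigma\hat u'$ is bounded, and $\hat u$ has the regularity and satisfies the relations (3.8) claimed for $J[v]$. The differential expression in (3.8), evaluated at $\hat u$, equals

$$\ell(y):=\lambda(1-y)\big(f_w(x)-1\big)1_{\{y\ge r[v]\}}\ge0.$$

Let $0<\pi<1$. Then $Y$ stays in $(0,1)$, since $Y$ and $1-Y$ are positive multiples of stochastic exponentials. The martingale part of $e^{-\lambda t}\hat u(Y_t)$ is bounded in $L^2$. By Itô's rule, the expectation in (3.5) thus equals

$$\hat u(\pi)+\mathbb E\Big[e^{-\lambda\tau}(h-\hat u)(Y_\tau)+\int_0^\tau e^{-\lambda t}\ell(Y_t)\,dt\Big].$$

The bracket is nonnegative, and it vanishes when $\tau$ is the entrance time of $Y$ into $[r[v],1]$. Hence $J[v](\pi)=\hat u(\pi)$. If $\pi\in\{0,1\}$, then $Y$ is constant. The same rule then gives the minimal values $J[v](0)=v(p)=\hat u(0)$ and $J[v](1)=0=\hat u(1)$.

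Finally, use $\psi(y)=(1-y)x^m$, $\sigma(y)=\mu x(1-y)^2$ and $dy=(1-y)^2dx$ in (3.6). With $\xi=r/(1-r)$, we obtain

$$B[v](r)=m(m-1)\int_0^\xi x^{m-2}\big(1-f_w(x)\big)\,dx=m\,\xi^{m-1}\big(1-q_w(\xi)\big).$$

So $r[v]$ is the only zero of $B[v]$ in $(0,1)$. The same substitution turns the identity $1-u=K^+\big[(1-q_w)^+\big]$ into (3.7). $\square$

## References

[1] Boyarchenko, S. and Levendorskiĭ, S. (2004). Practical guide to real options in discrete time. arXiv:cond-mat/0404106.

[2] Boyarchenko, S. and Levendorskiĭ, S. (2007). *Irreversible Decisions under Uncertainty: Optimal Stopping Made Easy.* Springer, Berlin.

[3] Boyarchenko, S. and Levendorskiĭ, S. (2009). American options in regime-switching models. *SIAM J. Control Optim.* **48** 1353–1376.

[4] Christensen, S., Salminen, P. and Ta, B. Q. (2013). Optimal stopping of strong Markov processes. *Stochastic Process. Appl.* **123** 1138–1159.

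[5] Crocce, F. and Mordecki, E. (2024). Optimal stopping for Markov processes with positive jumps. arXiv:2411.08796.

[6] Dayanik, S., Poor, H. V. and Sezer, S. O. (2008). Multisource Bayesian sequential change detection. *Ann. Appl. Probab.* **18** 552–590.

[7] Deligiannidis, G., Le, H. and Utev, S. (2009). Optimal stopping for processes with independent increments, and applications. *J. Appl. Probab.* **46** 1130–1145.

[8] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[9] Moustakides, G. V. (2008). Sequential change detection revisited. *Ann. Statist.* **36** 787–807.

[10] Sezer, S. O. (2010). On the Wiener disorder problem. *Ann. Appl. Probab.* **20** 1537–1566.

[11] Shiryaev, A. N. (1978). *Optimal Stopping Rules.* Springer, New York.

[12] Surya, B. A. (2007). An approach for solving perpetual optimal stopping problems driven by Lévy processes. *Stochastics* **79** 337–361.
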